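\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf GRAVITINOS AND THE ULTIMATE TEMPERATURE\\[8pt]
OF A STRONGLY COUPLED UNIVERSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a plasma dual to five dimensional supergravity with a real
superpotential emits gravitinos of every momentum at a rate bounded below by
its entropy and equation of state, and we find the rate in closed form, for
all four helicities, when the plasma is conformal. This gives bounds on the
ultimate temperature of the universe that do not rest on weak coupling.
\end{abstract}

This paper extends the gravitino bound on the temperature of the universe to
strongly coupled plasmas. Fischler [1] suggested that higher orders in the
coupling could make gravitino production much faster than the lowest order
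estimate, and proposed a rate $\alpha_S^3T^5/F^2$. That term was shown to be
absent [2]. Present bounds rest on the leading order in the couplings [3] or on
a partial resummation [4]. A recent study [5] finds that this resummation is
gauge dependent and divergent, and that schemes which agree at leading order
differ by a factor of 1.5 to 3. The strict leading order rate turns negative at
a gauge coupling near 1.3. We know of no calculation that applies to the hot
phase of the strongly coupled sectors found in supersymmetric composite and
warped models [6].

We will treat such sectors by holography. Holographic emission rates are known
for bosons in ${\cal N}=4$ Yang--Mills theory, in closed form for photons [7]
and numerically for gravitons [8] and axions [9]. For the supercurrent, earlier
work concerns the hydrodynamic limit [10, 11] and the quasinormal modes [12].
Our results are the inequality (\ref{main}), which does not require conformal
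invariance, the exact rates (\ref{rates}), and the temperature bounds
(\ref{stable})--(\ref{unstable}).

We make two assumptions:
\begin{enumerate}
\item The plasma is coupled to four dimensional ${\cal N}=1$ supergravity. Its
temperature $T$ is far above the gravitino mass $m_{3/2}$ and the soft masses,
and below the scale at which supersymmetry breaking is mediated.
\item Part of the plasma is dual to a neutral black brane of classical,
two-derivative, five dimensional gauged supergravity with a real
superpotential, in the sense of (\ref{action})--(\ref{metric}) below.
\end{enumerate}

Let us first recall how the gravitino couples. Its helicity $\pm3/2$ states
couple to the supercurrent $S$ with strength $1/M_p$, where
$M_p=2.435\times10^{18}$ GeV. Its helicity $\pm1/2$ states are the goldstino
$\chi$, contained in $X=\sqrt2\,\theta\chi+\theta^2F$ with
$F=\sqrt3\,m_{3/2}M_p$. The goldstino couples only through the soft terms [2].
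We will include those of the form
\begin{equation}
\Big(\frac MF\int d^2\theta\,X{\cal O}+{\rm h.c.}\Big)
-\frac{m_0^2}{F^2}\int d^4\theta\,X^\dagger X{\cal J},
\end{equation}
where ${\cal O}$ is a marginal chiral operator and ${\cal J}$ is a conserved
current multiplet. These generalize gaugino masses or $A$ terms, and scalar
masses. They couple $\chi$ to the fermionic components $\Psi$ of ${\cal O}$ and
$j$ of ${\cal J}$, which have dimensions $7/2$ and $5/2$.

To lowest order in these small couplings, and to all orders in those of the
plasma, the occupation number of each helicity state obeys [13]
\begin{equation}\label{boltz}
(\partial_t-Hk\,\partial_k)f=\Gamma(k)\Big[\frac1{e^{k/T}+1}-f\Big].
\end{equation}
Here $\Gamma$ is the squared coupling times the spectral function of the
relevant operator at $\omega=k$. In the vacuum of a superconformal theory, and
for $\omega>k$, the same quantities are
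\begin{equation}\label{vac}
\begin{gathered}
\Gamma_S=\frac{c}{4\pi M_p^2}\,(\omega-k)(\omega^2-k^2),\\
\Gamma_\Psi=\frac{C_\Psi M^2}{16\pi F^2}\,(\omega-k)(\omega^2-k^2),\qquad
\Gamma_j=\frac{C_jm_0^4}{16\pi F^2}\,(\omega-k).
\end{gathered}
\end{equation}
The central charge $c$ appears because $S$ is a partner of the stress tensor.
Its coefficient is fixed by a free gauge multiplet, $c=1/8$, for which $k=0$
and $\omega=m_{3/2}$ must give the familiar width $m_{3/2}^3/32\pi M_p^2$. The
second line defines $C_\Psi$ and $C_j$. For free fields, $C_\Psi$ is the number
of gauginos of mass $M$, and $C_j=\sum Q_i^2$ for scalars of squared masses
$Q_im_0^2$.

We now make the second assumption precise. The bulk metric and scalars have the
action [14]
\begin{equation}\label{action}
\frac1{\kappa^2}\int d^5x\sqrt{-g}\,
\Big[\frac R2-\frac12|\partial\phi|^2-V\Big],\qquad
V=\frac92|\nabla W|^2-6W^2,
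\end{equation}
with any number of scalars and any positive metric on field space. The bulk
gravitino obeys
\begin{equation}\label{RS}
\gamma^{MNP}\Big(\nabla_N-\frac12W\gamma_N\Big)\psi_P
=\mbox{terms linear in spin 1/2 fields}.
\end{equation}
In general $W$ is the length of an $SU(2)$ triplet. By a real superpotential we
mean that the direction of the triplet is covariantly constant along the
solution. This is automatic for a conformal plasma, and for $U(1)$ gauged
supergravity with vector multiplets. An additional nonnegative term in $V$
would not affect our inequalities. The black brane is
\begin{equation}\label{metric}
ds^2=dl^2+e^{2A(l)}\big(-N(l)^2dt^2+d\vec x^{\,2}\big),\qquad\phi=\phi(l).
\end{equation}
It has a regular horizon at $l=0$, where $N=A'=\phi'=0$ and $N'>0$. At large
$l$ it approaches anti-de Sitter space of unit radius, so $N,A',W\to1$, and the
ultraviolet central charge is $c=\pi^2/\kappa^2$. The temperature, entropy
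density, energy density and pressure are
\begin{equation}\label{thermo}
\begin{gathered}
T=\frac{e^{A(0)}N'(0)}{2\pi},\qquad s=\frac{2\pi e^{3A(0)}}{\kappa^2},\\
\epsilon=\frac3{\kappa^2}\lim_{l\to\infty}e^{4A}(W-A'),\qquad P=Ts-\epsilon.
\end{gathered}
\end{equation}
We have used the supersymmetric counterterm, so that the vacuum has zero
energy [15].

To find the rate, take the momentum along $x^3$. The modes of helicity $\pm3/2$
have only the frame components $\psi_1,\psi_2$, with
$\gamma^1\psi_1+\gamma^2\psi_2=0$. Rotations about $x^3$ forbid them to mix
with spin 1/2 fields. The trace $\gamma\cdot\psi$, the divergence
$\nabla\cdot\psi$, and the part of $\gamma^N\nabla_N\psi_M$ in which the
connection acts on the vector index are all proportional to
$\gamma^1\psi_1+\gamma^2\psi_2$, and so vanish. Thus (\ref{RS}) becomes the
Dirac equation for $\psi_1$ with mass $m=\frac32W$, as is known for constant
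$W$ [10--12]. For one helicity choose $\gamma^l=\sigma_3$, $\gamma^t=i\sigma_1$,
$\gamma^3=\sigma_2$, and put
$\psi_1=e^{-2A}N^{-1/2}e^{-i\omega t+ikx^3}(a,b)^T$. Then
\begin{equation}\label{dirac}
a'=ma-e^{-A}\Big(\frac\omega N+k\Big)b,\qquad
b'=-mb+e^{-A}\Big(\frac\omega N-k\Big)a.
\end{equation}
The opposite helicity is the antiparticle and has the same rate. The flux
${\rm Im}(\bar ab)$ is independent of $l$, and the infalling solution has
$b/a\to i$ at the horizon. The real time prescription [16] gives the spectral
function as the flux divided by the squared source,
\begin{equation}\label{presc}
\Gamma=2K\,\frac{{\rm Im}(\bar ab)}
{\lim_{l\to\infty}e^{-2m(\infty)A}|a|^2}.
\end{equation}
The constant $K$ normalizes the bulk kinetic term. It does not depend on the
state or on the scalars, so we can read it off in empty anti-de Sitter space.
There $a=\sqrt z\,H^{(1)}_{m+1/2}(z\sqrt{\omega^2-k^2})$ with $z=e^{-A}$, and
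the flux is $2/\pi(\omega+k)$. Equation (\ref{presc}) then gives
$\frac\pi4K(\omega-k)(\omega^2-k^2)$ for $m=3/2$, and $\pi K(\omega-k)$ for
$m=1/2$. The fields dual to $\Psi$ and $j$ have just these two masses.
Comparing with (\ref{vac}),
\begin{equation}\label{K}
K_S=\frac1{\kappa^2M_p^2},\qquad K_\Psi=\frac{C_\Psi M^2}{4\pi^2F^2},\qquad
K_j=\frac{C_jm_0^4}{16\pi^2F^2}.
\end{equation}

Now set $\omega=k$, and write $a=e^\mu u$, $b=e^{-\mu}v$ with
$\mu=\int_0^lm\,dl$. Equations (\ref{dirac}) become
\begin{equation}\label{uv}
u'=-\alpha xv,\quad v'=\alpha u,\qquad
\alpha=k\,e^{2\mu-A}\frac{1-N}N,\quad x=e^{-4\mu}\frac{1+N}{1-N}.
\end{equation}
We normalize the infalling solution by $|u|,|v|\to1$ at the horizon, so that
${\rm Im}(\bar uv)=1$ everywhere. From (\ref{thermo}), (\ref{presc}) and
(\ref{K}), the rate for helicity $\pm3/2$ is
\begin{equation}\label{rate}
\Gamma_{3/2}(k)=\frac s{\pi M_p^2}\,\frac{e^{-3J}}{|u(\infty)|^2},\qquad
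J=\int_0^\infty(W-A')\,dl.
\end{equation}
Both $J$ and $u(\infty)$ depend on the whole geometry. We will bound them in
turn.

The bound on $J$ follows from the Einstein equations,
\begin{equation}\label{einstein}
e^{4A}N'=\kappa^2Ts,\qquad
\Big(\frac{A'}N\Big)'=-\frac{|\phi'|^2}{3N},\qquad
3A''+6A'^2=-\frac12|\phi'|^2-V.
\end{equation}
The first shows that $N$ increases from 0 to 1, and that
$N''=-2(A'/N)(N^2)'$. The second shows that $A'/N$ does not increase.
Integrating $N''$ from $l$ to infinity therefore gives
\begin{equation}\label{nec}
\frac{A'}N\ge\frac{N'}{2(1-N^2)}.
\end{equation}
In the third equation we complete a square, as in the positive energy theorem
for scalars with a superpotential [17]:
\begin{equation}
(W-A')'=\frac16|\phi'+3\nabla W|^2-2(W^2-A'^2).
\end{equation}
Let $q=(W-A')/N'$, regarded as a function of $N$. Since $N''=-4A'N'$, this says
that
\begin{equation}\label{riccati}
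\frac{dq}{dN}\ge-2q^2.
\end{equation}
At the horizon, (\ref{nec}) gives $A''\ge N'^2/2$, while (\ref{einstein}) gives
$3A''=-V\le6W^2$. Hence $|q(0)|\ge1/2$.

Suppose that $q(0)\ge1/2$. By (\ref{riccati}), $1/q-2N$ does not increase as
long as $q>0$. Thus $q\ge1/(2+2N)$, and $q$ never reaches zero. If instead
$q(0)\le-1/2$, the same argument applied to $-W$ would give $-W>A'>0$ outside
the horizon, contrary to $W\to1$. At the boundary, (\ref{thermo}) and
(\ref{einstein}) give $q(1)=\epsilon/3Ts$. The monotonic function $1/q-2N$ lies
between its two end values, so
\begin{equation}\label{sandwich}
1+\frac{3P}\epsilon+2N\ \le\ \frac1q\ \le\ 2+2N.
\end{equation}
In particular $\epsilon\ge3P$. Since $J=\int_0^1q\,dN$, we find for
$\epsilon+3P>0$ that
\begin{equation}\label{Jbound}
\frac{\epsilon+3P}{3(\epsilon+P)}\ \le\ e^{-2J}\ \le\ \frac12.
\end{equation}

The same inequalities control the dependence on momentum. Using (\ref{nec}) and
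(\ref{sandwich}) in $W=A'+qN'$ gives $W\ge N'/2(1-N^2)$, and so
\begin{equation}
(\ln x)'=\frac{2N'}{1-N^2}-6W\le-\frac{N'}{1-N^2}.
\end{equation}
Therefore $x$ falls strictly from 1 at the horizon to 0 at the boundary, and
(\ref{uv}) describes a wave in a medium with a monotonic refractive index. Such
a medium is known to reflect no more than an abrupt step [18]. We give a short
proof of the form of this statement that we need.

Let $y=|v|^2$ and $E=|u|^2+xy$. By (\ref{uv}), $dE/dx=y$. Consequently
\begin{equation}
\Theta=\frac{E-1-x}{1-x}\qquad\mbox{obeys}\qquad
\frac{d\Theta}{dx}=\frac{\Theta+y-1}{1-x}.
\end{equation}
At the horizon $E\to2$ and $y\to1$, so $\Theta\to0$ as $x\to1$. The unit flux
implies $|u|^2\ge1/y$. Where $y<1$, this gives
\begin{equation}
(1-x)\Theta\ge(1-y)\Big(\frac1y-x\Big)\ge(1-y)(1-x),
\end{equation}
and so $d\Theta/dx\ge0$. Where $y\ge1$ and $\Theta>0$, we again have
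$d\Theta/dx\ge0$. If $\Theta$ were positive anywhere, it could then not
decrease on the way to $x=1$, where it vanishes. Hence $\Theta\le0$, so
$|u|^2\le1+x$ and $|u(\infty)|\le1$.

This becomes an equality as $k\to0$. Indeed, the combinations $u\pm iv$ change
their moduli only by mixing with each other, with coefficient $\alpha(1-x)/2$.
The integral of this coefficient is finite and proportional to $k$. With
(\ref{rate}) and (\ref{Jbound}), we have shown that for every momentum
\begin{equation}\label{main}
\Gamma_{3/2}(k)\ \ge\ \Gamma_{3/2}(0)\ \ge\ \frac{\beta\,s}{\pi M_p^2},\qquad
\beta=\left[\frac{\epsilon+3P}{3(\epsilon+P)}\right]^{3/2},
\end{equation}
and also that $\Gamma_{3/2}(0)\le s/2\sqrt2\,\pi M_p^2$.

A plasma whose free energy does not exceed that of the vacuum has $P\ge0$, and
so $\beta\ge3^{-3/2}$. Its entropy alone then fixes $\Gamma_{3/2}(0)$ to within
a factor of 1.84. For a conformal plasma the upper and lower limits coincide,
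so the constant in (\ref{main}) cannot be raised. In that case
$M_p^2\Gamma_{3/2}(0)=s/2\sqrt2\,\pi$ equals the supercharge transport
coefficient $\epsilon D_{3/2}$ of Erdmenger and Steinfurt [11]. They sought a
universal relation for this coefficient, like $\eta=s/4\pi$ for the shear
viscosity [19]. Equation (\ref{Jbound}) shows how much universality the zero
frequency spectral function retains without conformal invariance.

For a conformal plasma we can solve the problem completely, including the
goldstino. The scalars are constant, $W=1$, $N=\tanh2l$ and
$e^{2A}=(\pi T)^2\cosh2l$. The fields dual to $\Psi$ and $j$ then obey
(\ref{dirac}) with $m=3/2$ and $m=1/2$, without mixing. Put $w=k/2\pi T$ and
$\tan\vartheta=\tanh l$, so that the boundary is at $\vartheta=\pi/4$. For
$m=3/2$, equations (\ref{uv}) read
\begin{equation}\label{theta}
\frac{du}{d\vartheta}=-w\Big(\frac1{\sin\vartheta}-\frac1{\cos\vartheta}\Big)v,
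\qquad
\frac{dv}{d\vartheta}=w\Big(\frac1{\sin\vartheta}+\frac1{\cos\vartheta}\Big)u.
\end{equation}
For $m=1/2$ the two brackets are interchanged, so the infalling solution is
$(v,-u)$. One function therefore gives all three rates. Substitute
\begin{equation}
\begin{aligned}
u&=(\sin\vartheta)^{-iw}(\cos\vartheta)^w\,e^{-i\vartheta/2}\,(\Phi_1+i\Phi_2),\\
v&=i\,(\sin\vartheta)^{-iw}(\cos\vartheta)^w\,e^{i\vartheta/2}\,(\Phi_1-i\Phi_2).
\end{aligned}
\end{equation}
With $\lambda=(1-i)w$, equations (\ref{theta}) become
\begin{equation}
\frac{d\Phi_1}{d\vartheta}=\Big(\lambda-\frac12\Big)\Phi_2,\qquad
\frac{d\Phi_2}{d\vartheta}=2w(i\cot\vartheta+\tan\vartheta)\Phi_2
+\Big(\lambda+\frac12\Big)\Phi_1.
\end{equation}
Eliminating $\Phi_2$ leaves a hypergeometric equation in
$\zeta=\sin^2\vartheta$,
\begin{equation}
\zeta(1-\zeta)\frac{d^2\Phi_1}{d\zeta^2}
+\Big[\frac12-iw-(1+\lambda)\zeta\Big]\frac{d\Phi_1}{d\zeta}
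-\frac14\Big(\lambda^2-\frac14\Big)\Phi_1=0.
\end{equation}
The infalling solution is the regular one, with $\Phi_1=1$ and $\Phi_2=0$ at
$\zeta=0$. Its boundary values are
\begin{equation}\label{hyper}
\begin{aligned}
\Phi_1&={}_2F_1\Big(\frac\lambda2-\frac14,\ \frac\lambda2+\frac14;\
\frac12-iw;\ \frac12\Big),\\
\Phi_2&=\frac{1+2\lambda}{4(1-2iw)}\ {}_2F_1\Big(\frac\lambda2+\frac34,\
\frac\lambda2+\frac54;\ \frac32-iw;\ \frac12\Big).
\end{aligned}
\end{equation}
Define $R_\pm(w)=2^w/|\Phi_1\pm i\Phi_2|^2$, so that $R_+=|u(\infty)|^{-2}$ and
$R_-=|v(\infty)|^{-2}$. Since $e^{A-l}\to\pi T/\sqrt2$, equations (\ref{presc})
and (\ref{K}) give
\begin{equation}\label{rates}
\begin{aligned}
\Gamma_{3/2}(k)&=\frac{\pi c\,T^3}{\sqrt2\,M_p^2}\,R_+(w),\\
\Gamma_{1/2}(k)&=\frac{\pi C_\Psi M^2T^3}{4\sqrt2\,F^2}\,R_+(w)
+\frac{C_jm_0^4\,T}{8\sqrt2\,\pi F^2}\,R_-(w).
\end{aligned}
\end{equation}

At high temperature the last term is negligible. All four helicities then have
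the same spectrum, and
\begin{equation}
\frac{\Gamma_{1/2}}{\Gamma_{3/2}}=\frac{C_\Psi}{4c}\,\frac{M^2}{3m_{3/2}^2}.
\end{equation}
In ${\cal N}=4$ Yang--Mills theory, with $X$ entering through the gauge
coupling, both normalizations are protected and $C_\Psi=4c=N_c^2-1$. The ratio
$M^2/3m_{3/2}^2$ found at leading order [3] therefore holds also at infinite
coupling, at every momentum.

A check is available at large $w$. The wave then travels without reflection
except near the boundary, where (\ref{theta}) reduces to the Airy equation
$d^2v/d\delta^2+8w^2\delta\,v=0$ in $\delta=\pi/4-\vartheta$. The infalling
solution is $v\propto{\rm Ai}(2w^{2/3}e^{-i\pi/3}\delta)$. Using
$R_+={\rm Im}(v/u)$ and $s=2\pi^2cT^3$, we get
\begin{equation}\label{airy}
\Gamma_{3/2}\to\frac s{2\pi M_p^2}\,Cw^{1/3},\qquad
C=\frac{\sqrt3}2\left|\frac{{\rm Ai}(0)}{{\rm Ai}'(0)}\right|=1.187945\ldots
\end{equation}
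For $k\gg T$ supersymmetry should make this equal to the graviton rate [20].
The graviton rate starts from $2\eta/M_p^2=s/2\pi M_p^2$ at $k=0$, and is
governed by the massless scalar equation [8]. The numerical solution of that
equation in [9] grows by the factor $1.187945\,w^{1/3}$, in agreement with
(\ref{airy}).

The series (\ref{hyper}) converge geometrically, and at $w=1$ they are
elementary. Summing them gives
\begin{equation}
\begin{array}{c|cccc}
w&0&1/4&1/2&1\\ \hline
R_+&1&1.10&1.31&5/3\\
R_-&1&0.80&0.60&5/11
\end{array}
\end{equation}
The limit (\ref{airy}) is already accurate to about 2\% at $w=1/2$.
Interpolating, we estimate the thermal average of $R_+$ to be 1.3. This estimate
enters only the approximate conformal figures below. Replacing it by 1 turns
them into strict bounds.

We can now compare with weak coupling. In units of $s/M_p^2$, the thermal
average of $\Gamma_{3/2}$ is at least 0.061 when $P\ge0$, and is about 0.15 for
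a conformal plasma. For the minimal supersymmetric standard model (MSSM), the
strict leading order formulas [3, 5] give about 0.013. Here we took the gauge
and top Yukawa couplings to be $0.43$, $0.68$, $0.85$ and $0.7$, as is
appropriate near $10^{10}$ GeV. Per unit entropy, the strongly coupled rate is
thus more than four times that figure in general, and about eleven times in the
conformal case.

We turn to cosmology. Let the universe be radiation dominated and expand
adiabatically from $T_{max}$ down to a temperature $T_1$. Suppose that over
this range the strongly coupled sector has $P\ge0$ and carries at least a
fraction $r$ of the total entropy density $s_{tot}$. Suppose also that the
effective numbers of degrees of freedom do not grow as the universe cools, and
let $g_*$ be the number at $T_{max}$. The abundances at issue are far below
equilibrium, so we may drop $f$ on the right of (\ref{boltz}). For
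$Y=n_{3/2}/s_{tot}$, the two states of helicity $\pm3/2$ alone give
\begin{equation}
\frac{dY}{dt}\ge\frac{3\zeta(3)}{2\pi^3}\,\frac{r\beta T^3}{M_p^2}.
\end{equation}
Now $dt=|ds_{tot}|/3Hs_{tot}\ge|dT|/HT$ and $H\le\pi\sqrt{g_*/90}\,T^2/M_p$.
Taking for $\beta$ its smallest value, we obtain
\begin{equation}\label{yield}
Y\ge\frac{3\sqrt{90}\,\zeta(3)}{2\pi^4}\,\frac{r\beta}{\sqrt{g_*}}\,
\frac{T_{max}-T_1}{M_p}.
\end{equation}
Entropy released later, for example when the sector confines, divides $Y$ by a
dilution factor $D$. All of this model dependence enters through
\begin{equation}
Z=\frac Dr\Big(\frac{g_*}{228.75}\Big)^{1/2}.
\end{equation}

Stable gravitinos contribute
$\Omega h^2=2.74\times10^8\,Y\,m_{3/2}/{\rm GeV}$, which must not exceed 0.12.
With $\beta\ge3^{-3/2}$, equation (\ref{yield}) requires
\begin{equation}\label{stable}
T_{max}<T_1+4.8\times10^9\,{\rm GeV}\ Z\ \frac{100\,{\rm GeV}}{m_{3/2}},
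\end{equation}
whatever the soft terms and the function $W$. For a conformal sector with
$T_1\ll T_{max}$, the rates (\ref{rates}) sharpen this to
\begin{equation}\label{conf}
T_{max}\lesssim2.0\times10^9\,{\rm GeV}\ Z\ \frac{100\,{\rm GeV}}{m_{3/2}}
\left[1+\frac{C_\Psi}{4c}\frac{M^2}{3m_{3/2}^2}\right]^{-1}.
\end{equation}
As an example, add to the MSSM a conformal sector with twice its entropy, so
that $c\simeq10$ and $r=2/3$, and take $D=1$. The extra degrees of freedom
speed up the expansion and dilute the gravitinos. Even so, the helicity
$\pm3/2$ bound is about four times lower than the leading order bound for the
MSSM alone.

For unstable gravitinos, nucleosynthesis imposes $Y<Y_{max}$. The limit depends
on the mass and decay modes, and is of order $10^{-16}$ for hadronic decays of
a gravitino near a TeV [21]. Then
\begin{equation}\label{unstable}
T_{max}<T_1+1.1\times10^5\,{\rm GeV}\ Z\ \frac{Y_{max}}{10^{-16}}.
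\end{equation}
For a conformal sector the coefficient is about $5\times10^4$ GeV. If $T_1$ is
lower than this and $Z$ is of order one, these temperatures are near the range
$10^4$--$10^5$ GeV advocated in [1], although their origin is different.

In conclusion, a plasma satisfying our assumptions cannot have entropy without
emitting gravitinos at the rate (\ref{main}) or faster. For a stable gravitino
and $C_\Psi=4c$, maximizing (\ref{conf}) over $m_{3/2}$ gives
$T_{max}\lesssim1.7\times10^8\,{\rm GeV}\,Z\,({\rm TeV}/M)$. For $Z$ of order
one and $M$ above a TeV, this is below the $10^9$ GeV needed by standard
thermal leptogenesis [22], so the baryon asymmetry would have to be made in
another way.

These results hold to leading order at large central charge and strong
coupling. They do not change the bound for a universe containing only the
weakly coupled MSSM. We have not computed the goldstino rate away from the
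conformal limit, but including it could only strengthen (\ref{stable}) and
(\ref{unstable}).

\section*{Reference}
\begin{enumerate}
\item[{[1]}] W. Fischler, {\it Phys. Lett.} {\bf B332} (1994) 277.

\item[{[2]}] R.G. Leigh, R. Rattazzi, hep-ph/9503402;\\
J. Ellis, D.V. Nanopoulos, K.A. Olive, S.-J. Rey, {\it Astropart. Phys.}
{\bf 4} (1996) 371.

\item[{[3]}] M. Bolz, A. Brandenburg, W. Buchm\"uller, hep-ph/0012052;\\
J. Pradler, F.D. Steffen, {\it Phys. Rev.} {\bf D75} (2007) 023509.

\item[{[4]}] V.S. Rychkov, A. Strumia, hep-ph/0701104;\\
H. Eberl, I.D. Gialamas, V.C. Spanos, arXiv:2010.14621.

\item[{[5]}] K. Bouzoud, J. Ghiglieri, G. Jackson, arXiv:2609.20937.

\item[{[6]}] See for example T. Gherghetta, A. Pomarol, {\it Nucl. Phys.}
{\bf B586} (2000) 141;\\
K. Agashe, G.F. Giudice, R. Rattazzi, R. Sundrum, arXiv:2609.26413.

\item[{[7]}] S. Caron-Huot, P. Kovtun, G.D. Moore, A. Starinets, L.G. Yaffe,
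hep-th/0607237.

\item[{[8]}] L. Castells-Tiestos, J. Casalderrey-Solana, arXiv:2202.05241.

\item[{[9]}] J. Ku{\ss}, B. Scheihing-Hitschfeld, E. Weitz, arXiv:2612.13828.\\
For the scaling of bosonic correlators at large lightlike momentum see also
J.R. David, L. Schwarze, arXiv:2607.24242.

\item[{[10]}] G. Policastro, arXiv:0812.0992;\\
K. Kontoudi, G. Policastro, {\it JHEP} {\bf 11} (2012) 037.

\item[{[11]}] J. Erdmenger, S. Steinfurt, arXiv:1302.1869.\\
The exponential of the integrated mass in (\ref{rate}) appears there for
constant mass and zero frequency.

\item[{[12]}] P. Arnold, P. Szepietowski, D. Vaman, arXiv:1311.6409.

\item[{[13]}] D. B\"odeker, M. Sangel, M. W\"ormann, {\it Phys. Rev.}
{\bf D93} (2016) 045028.

\item[{[14]}] A. Ceresole, G. Dall'Agata, R. Kallosh, A. Van Proeyen,
{\it Phys. Rev.} {\bf D64} (2001) 104006.

\item[{[15]}] M. Bianchi, D.Z. Freedman, K. Skenderis, {\it JHEP} {\bf 08}
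(2001) 041.\\
For the central charge see M. Henningson, K. Skenderis, {\it JHEP} {\bf 07}
(1998) 023.

\item[{[16]}] D.T. Son, A.O. Starinets, {\it JHEP} {\bf 09} (2002) 042;\\
N. Iqbal, H. Liu, {\it Fortsch. Phys.} {\bf 57} (2009) 367.

\item[{[17]}] W. Boucher, {\it Nucl. Phys.} {\bf B242} (1984) 282;\\
P.K. Townsend, {\it Phys. Lett.} {\bf B148} (1984) 55.

\item[{[18]}] M. Visser, {\it Phys. Rev.} {\bf A59} (1999) 427.

\item[{[19]}] P. Kovtun, D.T. Son, A.O. Starinets, {\it Phys. Rev. Lett.}
{\bf 94} (2005) 111601.

\item[{[20]}] S. Caron-Huot, {\it Phys. Rev.} {\bf D79} (2009) 125002.

\item[{[21]}] M. Kawasaki, K. Kohri, T. Moroi, Y. Takaesu, {\it Phys. Rev.}
{\bf D97} (2018) 023502.

\item[{[22]}] S. Davidson, A. Ibarra, {\it Phys. Lett.} {\bf B535} (2002) 25.
\end{enumerate}

\end{document}
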